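\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{palatino}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\def\OO{\mathcal{O}}
\def\E{\mathcal{E}}
\def\Pic{\mathrm{Pic}}
\def\End{\mathcal{E}nd}
\def\Hom{\mathcal{H}om}

\title{Ramified coverings, correspondences and the general vector bundle on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Let $Y$ be a smooth complex projective curve of genus $g\geq 2$. A finite covering $f:X\rightarrow Y$ of degree $n\geq 2$, with $X$ smooth and connected, turns a line bundle $L$ on $X$ into a vector bundle $f_*L$ of rank $n$ on $Y$. Building on Hitchin's work \cite{H}, Beauville, Narasimhan and Ramanan \cite{BNR} showed that when $X$ is a suitable spectral curve in the cotangent bundle of $Y$, the \emph{direct image map} $L\mapsto f_*L$ dominates the moduli space $U_Y(n,e)$ of stable bundles of rank $n$ and degree $e$. Their argument depends on the Higgs field, that is, on the embedding of $X$ in the total space of a line bundle. If the covering is allowed to vary with the bundle, then every vector bundle is a direct image, see \cite{N} Proposition 2.1 and the remark following it. This leaves open the following problem.

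\vskip 4pt
\noindent \emph{For which coverings $f:X\rightarrow Y$ is the general vector bundle of rank $n$ on $Y$ the direct image of a line bundle on $X$?}
\vskip 4pt

To our knowledge, no criterion applying to an arbitrary covering is available. We show that, outside a narrow range, the answer depends only on the genera and degrees of the curves through which $f$ factors. Let $b(X/Y)$ be the degree of the ramification divisor and define the \emph{ramification slope}
$$\ell(X/Y):=\frac{b(X/Y)}{n(n-1)}.$$
For a smooth spectral curve, this is the degree of the ambient line bundle. Thus $\ell=2g-2$ for the coverings of \cite{BNR}. By an \emph{intermediate curve} we mean a smooth connected curve $X'$ together with a factorization $X\rightarrow X'\rightarrow Y$ of $f$. The cases $X'=X$ and $X'=Y$ are allowed. Our main result is the following.

\begin{thm}\label{dom}
Let $f:X\rightarrow Y$ be an arbitrary covering of degree $n\geq 2$ and let $e\in \mathbb Z$.

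\noindent (a) If $\ell(X'/Y)\geq 2g$ for every intermediate curve $X'\neq Y$, then a general bundle in $U_Y(n,e)$ is the direct image of a line bundle on $X$.

\noindent (b) Conversely, if a general bundle in $U_Y(n,e)$ is the direct image of a line bundle on $X$, then $\ell(X'/Y)\geq 2g-2$ for every intermediate curve $X'\neq Y$.
\end{thm}

Part (b) is a parameter count, and the substance lies in part (a). Nothing is assumed about the moduli of $Y$, the position of the branch points, the ramification profiles or the monodromy group.

\vskip 4pt

For coverings with little ramification, one asks instead whether $L$ can be recovered from $f_*L$ up to a finite ambiguity. The answer has the same shape, with the two steps of the factorization exchanging roles.

\begin{thm}\label{fin}
Let $f:X\rightarrow Y$ be an arbitrary covering of degree $n\geq 2$ and let $d\in\mathbb Z$.

\noindent (a) If $\ell(X/X')\leq 2g(X')-4$ for every intermediate curve $X'\neq X$, then for a general $L\in \Pic^d(X)$ the bundle $f_*L$ is simple and the differential of the direct image map at $L$ is injective.

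\noindent (b) Conversely, this conclusion implies that $\ell(X/X')\leq 2g(X')-2$ for every intermediate curve $X'\neq X$.
\end{thm}

When $f$ has no non-trivial factorization, the two theorems combine into a maximal rank statement. Recall that $\dim U_Y(n,e)=n^2(g-1)+1$.

\begin{cor}\label{maxrank}
Suppose that $X$ and $Y$ are the only intermediate curves, as happens for instance when $n$ is prime. If
$$\bigl|g(X)-\dim U_Y(n,e)\bigr|\geq n(n-1),$$
then the differential of the direct image map has maximal rank at a general point of every component of $\Pic(X)$.
\end{cor}

We stress that these results stop short of a complete classification. The necessary and the sufficient conditions on the ramification slopes differ by $2$, and we do not decide what happens in between. The width of this interval is independent of $g$ and $n$.

\vskip 4pt

The method also bears on Beauville's conjecture that the direct image of a general vector bundle under any covering of $Y$ is stable, see \cite{B1} and \cite{B2} Conjecture 6.5. Beauville proved it for \'etale coverings, and for coverings whose degree is small compared to the genus. Coskun, Larson and Vogt \cite{CLV1} proved it for a general member of each component of the Hurwitz space; we refer to \cite{CLV2} for a recent survey. Theorem \ref{dom} (a) gives the stability of the direct image of a general line bundle for every sufficiently ramified covering. For stability alone, the threshold can be made independent of the genus.

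\begin{thm}\label{stab}
If $\ell(X'/Y)\geq 2$ for every intermediate curve $X'\neq Y$, then the direct image of a general line bundle of any given degree on $X$ is semistable. If $\ell(X'/Y)\geq 4$ for all these curves, then it is stable.
\end{thm}

All three theorems come from one vanishing statement. The endomorphism bundle of $f_*L$ is the direct image of a line bundle on $X\times_Y X$, and $L$ enters only through the twist $L^{\vee}\boxtimes L$. These twists fill a small part of the Picard variety of the fibre product, so the vanishing of the cohomology of a general line bundle on a curve does not apply. In Section 1 we prove a substitute, valid on any correspondence of degree $u$, with an error term $u(u+1)$ that does not involve the genus. Its starting point is the observation, which goes back to Raynaud \cite{R} and to Green and Lazarsfeld \cite{GL}, that the sections of a general twist extend to first order in every direction. We iterate this observation. Each differentiation produces sections with poles along two fibres, and their residues force the subbundles generated by sections to grow. In Section 2 we bound the intersection numbers of the components of $X\times_Y X$, which is where the intermediate curves appear. The theorems above are deduced in Section 3.

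\section{Generic vanishing on correspondences}

In this section $X$ is any smooth connected projective curve, $p_1,p_2:X\times X\rightarrow X$ are the projections and $\Delta$ is the diagonal.

\begin{defn}
A \emph{balanced correspondence} is a non-empty reduced curve $U\subset X\times X$, not containing $\Delta$, each of whose components has the same positive degree under $p_1$ and $p_2$. The common degree $u$ of $p_1$ and $p_2$ on $U$ is called the \emph{degree} of $U$.
\end{defn}

A \emph{subcurve} will always be a non-empty union of irreducible components. For line bundles $N$ on $U$ and $L$ on $X$, we set
$$N_L:=N\otimes p_1^*L^{\vee}\otimes p_2^*L,$$
and note that $\chi(N_L)=\chi(N)$. We fix an integer $d$, and $L$ will vary in $\Pic^d(X)$.

\begin{prop}\label{window}
Let $U$ be a balanced correspondence of degree $u$ and $N$ a line bundle on $U$. Suppose that for a general $L\in \Pic^d(X)$, the bundle $N_L$ has a section which does not vanish identically on any component of $U$. Then $h^1(U,N_L)\leq u^2+u-1$ for a general $L$. In particular, $\chi(N)>-u(u+1)$.
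\end{prop}

We set up the notation for the proof. For $x\in X$, put $F_i(x):=U\cap p_i^{-1}(x)$. We call $x$ \emph{good} if $F_1(x)$ and $F_2(x)$ are disjoint and each consists of $u$ distinct smooth points of $U$. Since $U$ does not contain $\Delta$, all but finitely many points are good. For an effective divisor $D$ on $X$, we write
$$N_{L,D}:=N_L(p_1^*D+p_2^*D) \ \ \mbox{ and } \ \ H_{L,D}:=H^0(U,N_{L,D}).$$
The sheaves $V_i:=p_{i*}N_{L,D}$ are vector bundles of rank $u$ on $X$, both having $H_{L,D}$ as space of sections. Their fibres at a good point are
$$(V_i)_x=\bigoplus_{z\in F_i(x)} N_{L,D}|_z.$$
Let $R_i\subset V_i$ be the subbundle generically generated by $H_{L,D}$, and $R\subset V_1\oplus V_2$ the subbundle generically generated by the pairs $(s,s)$ with $s\in H_{L,D}$. At a general point $x$, the fibres of $R_1$, $R_2$ and $R$ are the images of $H_{L,D}$ under evaluation along $F_1(x)$, $F_2(x)$ and $F_1(x)\cup F_2(x)$ respectively.

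For $m\geq 0$, the ranks of $R_1$, $R_2$, $R$ and the number $h^1(U,N_{L,D})$ are constant on a dense open set of pairs $(L,D)\in \Pic^d(X)\times X^m$. We denote their values there by
$$r_1(m), \ \ r_2(m), \ \ r(m) \ \mbox{ and } \ h(m).$$
If $(L,D)$ is general and $x\in X$ is general, then $(L,D+x)$ is a general pair for $m+1$. We regard the elements of $H_{L,D+x}$ as meromorphic sections of $N_{L,D}$, with at most simple poles along $F_1(x)\cup F_2(x)$.

\begin{lem}\label{derivative}
Let $(L,D)$ be general, $x$ a good point and $t$ a local coordinate at $x$. For every $s\in H_{L,D}$ there exists $s'\in H_{L,D+x}$ whose principal part equals
$$-\frac{s}{p_1^*t} \ \mbox{ along } F_1(x), \ \ \mbox{ and } \ \ \frac{s}{p_2^*t} \ \mbox{ along } F_2(x).$$
\end{lem}

\begin{proof}
Let $\xi\in H^1(X,\OO_X)$ be the class of the principal part $1/t$ at $x$. Deforming $L$ in the direction $\xi$ deforms $N_{L,D}$ in the direction $p_2^*\xi-p_1^*\xi\in H^1(U,\OO_U)$. The function $L'\mapsto h^0(U,N_{L',D})$ is constant near $L$ on the smooth variety $\Pic^d(X)$. By Grauert's theorem, $s$ extends to this first order deformation, hence
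$$s\cup (p_2^*\xi-p_1^*\xi)=0\in H^1(U,N_{L,D}).$$
This cup product is the image of the principal part in the statement under the coboundary map
\begin{equation}\label{cob}
\partial: H^0\bigl(U, N_{L,D+x}/N_{L,D}\bigr)\longrightarrow H^1(U,N_{L,D}).
\end{equation}
That principal part therefore comes from $H_{L,D+x}$.
\end{proof}

\begin{lem}\label{growth}
Under the hypothesis of Proposition \ref{window}, the following hold for all $m\geq 0$:

\noindent (i) $r_i(m+1)\geq \min\{r_i(m)+1,u\}$ for $i=1,2$.

\noindent (ii) $r(m+1)\geq r_1(m)+r_2(m)$.

\noindent (iii) $h(m)-h(m+1)\leq 2u-r(m)$.

\noindent (iv) If $r(m)=2u$, then $h(m)=0$.
\end{lem}

\begin{proof}
Fix a general pair $(L,D)$ with $\deg(D)=m$. For a general point $x$, let $R_i'\subset V_i$ and $R'\subset V_1\oplus V_2$ be the subbundles whose generic fibres are spanned by $H_{L,D+x}$. They contain $R_i$ and $R$, and their ranks are $r_i(m+1)$ and $r(m+1)$. We shall use that if a meromorphic section of a subbundle has at most a simple pole at a point, then its residue lies in the fibre of the subbundle at that point.

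\vskip 3pt

(i) By symmetry, we may take $i=2$. Suppose that $r_2(m+1)=r_2(m)$, so that $R_2'=R_2$ for a general $x$. We must show that $R_2=V_2$. By hypothesis, some $s\in H_{L,D}$ does not vanish identically on any component of $U$. Let $z=(x,x')$ be a general point of an arbitrary component of $U$. Then $x$ and $x'$ are distinct general points of $X$, and $s(z)\neq 0$.

Consider the section $s'$ given by Lemma \ref{derivative}. The only point of $F_2(x')$ which lies in $F_1(x)\cup F_2(x)$ is $z$, and $s'$ has a simple pole there. Viewed as a meromorphic section of $V_2$, it thus has a simple pole at $x'$, whose residue spans the summand $N_{L,D}|_z$ of $(V_2)_{x'}$. This summand is therefore contained in $(R_2')_{x'}=(R_2)_{x'}$. Since this holds for all but finitely many $z\in U$, the fibre of $R_2$ at a general point contains all $u$ summands. Hence $R_2=V_2$.

\vskip 3pt

(ii) Let $s\in H_{L,D}$ be arbitrary and write $s_i\in (V_i)_x$ for its restriction to $F_i(x)$. The fibre $R'_x$ contains $(s_1,s_2)$. It also contains the residue of $(s',s')$ at $x$, which is $(-s_1,s_2)$. Consequently $R'_x$ contains $(R_1)_x\oplus (R_2)_x$.

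\vskip 3pt

(iii) The difference $h(m)-h(m+1)$ is the rank of the map (\ref{cob}), whose source has dimension $2u$. By Lemma \ref{derivative}, its kernel contains a subspace of dimension $r(m)$.

\vskip 3pt

(iv) If $r(m)=2u$, then $\partial=0$ for a general $x$. By Serre duality, every section of the line bundle $\omega_U\otimes N_{L,D}^{\vee}$ vanishes along $F_1(x)$ for a general $x$. As $U$ is reduced, such a section is zero.
\end{proof}

\vskip 4pt

\noindent \emph{Proof of Proposition \ref{window}.}
The numbers $r_1(0)$, $r_2(0)$ and $r(0)$ are positive. Parts (i) and (ii) of Lemma \ref{growth} give $r_i(m)\geq \min\{m+1,u\}$, and then $r(m)\geq 2m$ for $1\leq m\leq u$. In particular $r(u)=2u$, so $h(u)=0$ by (iv). Summing the inequalities (iii), we find
$$h(0)\leq (2u-1)+\sum_{m=1}^{u-1}(2u-2m)=u^2+u-1.$$
Finally, $\chi(N)\geq 1-h(0)>-u(u+1)$.
\hfill $\Box$

\vskip 5pt

It remains to take into account sections vanishing on some of the components. Let $N$ be a line bundle on a balanced correspondence $U_0$. For a subcurve $U\subset U_0$, the sections of $N$ vanishing on $U_0-U$ form the following line bundle on $U$:
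$$N^U:=N|_U\otimes \OO_U\bigl(-(U_0-U)\bigr).$$

\begin{thm}\label{gv}
Suppose that $\chi(N^U)\leq -u(u+1)$ for every subcurve $U\subset U_0$, where $u$ denotes the degree of $U$. Then $H^0(U_0,N_L)=0$ for a general $L\in \Pic^d(X)$.
\end{thm}

\begin{proof}
Assume the contrary, and choose a subcurve $U$ which is minimal with the property that $H^0(U,N^U_L)\neq 0$ for a general $L$. A non-zero section of $N_L^U$ vanishing on a component $W$ of $U$ is a section of $N_L^{U-W}$. By minimality, there are no such sections for a general $L$. Proposition \ref{window} therefore applies to $N^U$ and gives $\chi(N^U)>-u(u+1)$, a contradiction.
\end{proof}

\section{The fibre product of a covering with itself}

We return to the covering $f:X\rightarrow Y$ of degree $n$ and write $b:=b(X/Y)$, so that $2g(X)-2=n(2g-2)+b$. The fibre product
$$q:Z:=X\times_Y X\longrightarrow Y$$
is the pull-back of the diagonal of $Y\times Y$. It is a generically reduced divisor on $X\times X$, hence reduced. On each of its components, the degree of $q$ is $n$ times the degree of either projection. Thus $Z=\Delta+Z_0$, where $Z_0$ is a balanced correspondence of degree $n-1$. For a subcurve $U\subset Z$, we put $U^c:=Z-U$ and continue to write $u$ for its degree over $X$. We have
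\begin{equation}\label{ZU}
Z\cdot U=nu(2-2g), \ \ \mbox{ and in particular } \ \ \Delta\cdot Z_0=n(2-2g)-\Delta^2=b.
\end{equation}

\subsection{Endomorphisms of a direct image.}
Let $E:=f_*L$ and let $A$ be the restriction to $Z$ of $p_1^*(K_X\otimes f^*K_Y^{\vee})$. Duality for the finite map $f$ gives $E^{\vee}=f_*(L^{\vee}\otimes K_X\otimes f^*K_Y^{\vee})$, whence
$$\End(E)=q_*(A_L).$$
Over a point $y$ outside the branch locus, an endomorphism of $E_y=\bigoplus_{f(x)=y}L_x$ is a matrix, and the point $(x,x')\in Z$ corresponds to its entry in $\mathrm{Hom}(L_x,L_{x'})$. For a subcurve $U\subset Z$, we define
$$\E_U:=q_*\bigl(A_L|_U\otimes \OO_U(-U^c)\bigr)\subset \End(E).$$
This is the subbundle of endomorphisms whose entries vanish along $U^c$. The quotient is $q_*(A_L|_{U^c})$.

\begin{lem}\label{euler}
For every line bundle $M$ on $Y$, one has
$$\chi(Y,\E_U\otimes M)=nu\bigl(\deg(M)+1-g\bigr)-\frac{1}{2}\,U\cdot U^c.$$
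\end{lem}

\begin{proof}
From (\ref{ZU}) we get $U^2=nu(2-2g)-U\cdot U^c$. Moreover $U\cdot K_{X\times X}=2u\bigl(n(2g-2)+b\bigr)$. By adjunction,
$$\chi(\OO_U)=-nu(g-1)-ub+\frac{1}{2}\,U\cdot U^c.$$
The line bundle $A_L\otimes q^*M\otimes \OO_U(-U^c)$ has degree $ub+nu\deg(M)-U\cdot U^c$ on $U$. The formula follows from Riemann--Roch.
\end{proof}

Multiplication by functions gives an inclusion $f_*\OO_X\subset \E_{\Delta}$. It is an equality, since both bundles have rank $n$ and Euler characteristic $1-g(X)$. The annihilator of $\E_{\Delta}$ under the trace pairing is $\E_{Z_0}$, for these two subbundles agree outside the branch locus. We obtain mutually dual exact sequences
\begin{equation}\label{seq1}
0\longrightarrow f_*\OO_X\longrightarrow \End(E)\longrightarrow q_*(A_L|_{Z_0})\longrightarrow 0,
\end{equation}
\begin{equation}\label{seq2}
0\longrightarrow \E_{Z_0}\longrightarrow \End(E)\longrightarrow (f_*\OO_X)^{\vee}\longrightarrow 0.
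\end{equation}
The differential of the direct image map at $L$ is the map
$$\delta_L:H^1(X,\OO_X)\longrightarrow H^1\bigl(Y,\End(E)\bigr)$$
induced by (\ref{seq1}). By (\ref{seq2}) and Serre duality,
\begin{equation}\label{ann}
\mathrm{Im}(\delta_L)^{\perp}=H^0(Y,\E_{Z_0}\otimes K_Y)\subset H^0\bigl(Y,\End(E)\otimes K_Y\bigr).
\end{equation}
In other words, the obstructions to the surjectivity of $\delta_L$ are the Higgs fields on $E$ with zero diagonal.

\subsection{Intersection numbers of subcurves.}
In order to apply Theorem \ref{gv}, we need a lower bound for $U\cdot U^c$ valid for all subcurves and all types of ramification.

\begin{prop}\label{inter}
Let $U\subsetneq Z$ be a subcurve of degree $u$. There exists an intermediate curve $X'\neq Y$ such that, with $m:=\deg(X/X')$, one has
$$m\leq u\leq n-m \ \ \mbox{ and } \ \ U\cdot U^c\geq m^2\, b(X'/Y).$$
\end{prop}

\begin{proof}
Let $\Omega$ be a general fibre of $f$, with its transitive monodromy action. The subcurve $U$ corresponds to an invariant subset $S\subset \Omega\times \Omega$, which is neither empty nor everything. For $i\in \Omega$, we call $\{j:(i,j)\in S\}$ the \emph{row} of $i$, and we define columns likewise. Equality of rows and equality of columns are invariant equivalence relations on $\Omega$. They define intermediate curves $X_1$ and $X_2$, and their classes have $m_1:=\deg(X/X_1)$ and $m_2:=\deg(X/X_2)$ elements respectively. After exchanging the factors of $X\times X$, we may assume that $m_1\leq m_2$. We take $X':=X_1$ and $m:=m_1$.

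Each row has $u$ elements and is a non-empty proper union of classes of the second relation. Therefore $m\leq m_2\leq u\leq n-m_2\leq n-m$. In particular $m<n$, that is, $X'\neq Y$.

By construction, $U$ and $U^c$ are the pull-backs of complementary subcurves $\overline{U}$ and $\overline{U}^c$ of $X_1\times_Y X_2\subset X_1\times X_2$. Hence $U\cdot U^c=m_1m_2\,\overline{U}\cdot \overline{U}^c$, and it suffices to prove that
\begin{equation}\label{bar}
\overline{U}\cdot \overline{U}^c\geq b(X_1/Y).
\end{equation}
What we have gained is that distinct points in a general fibre of $X_1\rightarrow Y$ have distinct rows with respect to $\overline{U}$.

\vskip 3pt

Let $x\in X_1$ be a point of ramification index $e\geq 2$, lying over $y\in Y$. We show that the points of $\{x\}\times X_2$ contribute at least $e-1$ to the left-hand side of (\ref{bar}). Let $x'\in X_2$ be a point over $y$, of ramification index $e'$, and put $c:=\gcd(e,e')$. In suitable local coordinates at $(x,x')$, the fibre product has equation $t^e=t'^{\,e'}$. It consists of the $c$ branches
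$$t^{e/c}=\zeta\, t'^{\,e'/c}, \ \ \ \zeta^c=1,$$
any two of which meet with multiplicity $ee'/c^2$. Say that $x'$ is \emph{mixed} if the number $a$ of these branches lying on $\overline{U}$ satisfies $0<a<c$. In that case, the local intersection number of $\overline{U}$ and $\overline{U}^c$ at $(x,x')$ is
\begin{equation}\label{local}
a(c-a)\frac{ee'}{c^2}\geq e\Bigl(1-\frac{1}{c}\Bigr)\geq \frac{e}{2}.
\end{equation}

Now take a general fibre close to $y$. Its $e$ points near $x$ have pairwise distinct rows, and these rows can differ only at points of $X_2$ near a mixed point. So there is at least one mixed point. If there are two or more, then by (\ref{local}) they contribute at least $e$. Suppose there is exactly one. The branch containing a point $(t,t')$ depends on $t$ only through $t^{e/c}$, so the $e$ rows take at most $c$ distinct values. This forces $c=e$, and (\ref{local}) gives a contribution of at least $e-1$. Summing over the ramification points of $X_1\rightarrow Y$, we obtain (\ref{bar}).
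\end{proof}

We can now prove the vanishing theorem for twisted endomorphisms with zero diagonal.

\begin{thm}\label{zerodiag}
Let $\lambda\geq 0$ be such that $\ell(X'/Y)\geq \lambda$ for every intermediate curve $X'\neq Y$. Fix $d\in \mathbb Z$ and a line bundle $M$ on $Y$ with
$$\deg(M)\leq g-2+\frac{\lambda}{2}.$$
Then $H^0(Y,\E_{Z_0}\otimes M)=0$ for a general $L\in \Pic^d(X)$.
\end{thm}

\begin{proof}
We apply Theorem \ref{gv} to the line bundle $N:=(A\otimes q^*M)|_{Z_0}\otimes \OO_{Z_0}(-\Delta)$. For a subcurve $U\subset Z_0$, one has $q_*(N_L^U)=\E_U\otimes M$. Let $X'$ and $m$ be given by Proposition \ref{inter}. The degree of $X'$ over $Y$ is $n/m$, hence
$$U\cdot U^c\geq m^2\cdot \lambda\,\frac{n}{m}\Bigl(\frac{n}{m}-1\Bigr)=\lambda n(n-m)\geq \lambda nu.$$
Using Lemma \ref{euler} and the inequality $u+1\leq n$, we conclude that
$$\chi(N^U)\leq nu\Bigl(\deg(M)+1-g-\frac{\lambda}{2}\Bigr)\leq -nu\leq -u(u+1).$$
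\end{proof}

\section{The direct image map}

Comparing Euler characteristics, one finds $\deg(f_*L)=\deg(L)-\frac{b}{2}$, so every degree occurs. We recall that the stack of vector bundles of given rank and degree on $Y$ is smooth and irreducible, and that the stable bundles form a dense open substack.

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{dom}.}
(a) Put $d:=e+\frac{b}{2}$ and apply Theorem \ref{zerodiag} with $\lambda=2g$ and $M=K_Y$. By (\ref{ann}), the differential $\delta_L$ is surjective for a general $L\in \Pic^d(X)$. The morphism from $\Pic^d(X)$ to the stack of vector bundles, defined by the direct image of a Poincar\'e bundle, is then smooth at $L$. Its image contains a non-empty open substack, and hence a dense open subset of $U_Y(n,e)$.

\vskip 3pt

(b) Let $X\stackrel{\varphi}\rightarrow X'\stackrel{\pi}\rightarrow Y$ be a factorization, with $\deg(\varphi)=m$ and $\deg(\pi)=n'\geq 2$. The functor $\pi_*$ is exact, preserves Euler characteristics and multiplies ranks by $n'$. So if $f_*L=\pi_*(\varphi_*L)$ is stable, then $\varphi_*L$ is stable as well. Thus $U_Y(n,e)$ is dominated by a moduli space of stable bundles of rank $m$ on $X'$, which gives
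$$m^2\bigl(g(X')-1\bigr)+1\geq n^2(g-1)+1.$$
This says that $g(X')-1\geq n'^2(g-1)$. By the Hurwitz formula, it is equivalent to $\ell(X'/Y)\geq 2g-2$.
\hfill $\Box$

\begin{rmk}
The set of direct images is invariant under twisting by $\Pic^0(Y)$, and $\det(f_*L)=\mathrm{Nm}(L)\otimes \det(f_*\OO_X)$. Under the hypothesis of Theorem \ref{dom} (a), it follows that every fibre of the norm map dominates the corresponding moduli space of stable bundles with fixed determinant.
\end{rmk}

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{fin}.}
(a) By (\ref{seq1}), both assertions follow from the vanishing of $H^0(Z_0,N_L)$, where now $N:=A|_{Z_0}$. We check the hypothesis of Theorem \ref{gv}. Let $U\subset Z_0$ be a subcurve and put $W:=Z_0-U$, which may be empty. Since $U^c=\Delta+W$, Lemma \ref{euler} gives
$$\chi(N^U)=\chi(\E_U)+U\cdot \Delta=-nu(g-1)+\frac{1}{2}\bigl(U\cdot \Delta-U\cdot W\bigr).$$
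By (\ref{ZU}) we have $U\cdot \Delta+W\cdot \Delta=b$, so this can be rewritten as
\begin{equation}\label{chiN}
\chi(N^U)=-nu(g-1)+\frac{1}{2}\bigl(b-(U+\Delta)\cdot W\bigr).
\end{equation}

If $W$ is non-empty, we apply Proposition \ref{inter} to the subcurve $U+\Delta$. We obtain an intermediate curve $X'$ such that $m:=\deg(X/X')$ satisfies $m\leq u+1\leq n-m$. If $W$ is empty, we take $X':=Y$, so that $m=n=u+1$. In both cases, writing $b':=b(X'/Y)$, we have
$$(U+\Delta)\cdot W\geq m^2b'.$$
Next, $b=b(X/X')+mb'$ and $2g(X')-2=\frac{n}{m}(2g-2)+b'$. The hypothesis gives the inequality $b(X/X')\leq m(m-1)\bigl(2g(X')-4\bigr)$, which is also trivially true when $m=1$. Therefore
$$b-m^2b'\leq m(m-1)\bigl(2g(X')-4-b'\bigr)=2(m-1)\bigl(n(g-1)-m\bigr).$$
Substituting in (\ref{chiN}), we arrive at
\begin{align*}
\chi(N^U)+u(u+1)&\leq (m-1)\bigl(n(g-1)-m\bigr)-u\bigl(n(g-1)-u-1\bigr)\\
&=-(u+1-m)\bigl(n(g-1)-u-m\bigr).
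\end{align*}
If $W$ is empty, the first factor is zero. Otherwise both factors are non-negative, because $m\leq u+1$ and $u+m<n\leq n(g-1)$. Theorem \ref{gv} thus applies.

\vskip 3pt

(b) Let $\varphi:X\rightarrow X'$ be the map to an intermediate curve, of degree $m\geq 2$. If $f_*L$ is simple, so is $\varphi_*L$. The map $\delta_L$ factors through $H^1\bigl(X',\End(\varphi_*L)\bigr)$, which then has dimension $m^2(g(X')-1)+1$. If $\delta_L$ is injective, it follows that $g(X)-1\leq m^2(g(X')-1)$. This is equivalent to $\ell(X/X')\leq 2g(X')-2$.
\hfill $\Box$

\vskip 5pt

\noindent \emph{Proof of Corollary \ref{maxrank}.}
The Hurwitz formula can be written in the form
$$g(X)-\bigl(n^2(g-1)+1\bigr)=\frac{n(n-1)}{2}\bigl(\ell(X/Y)-(2g-2)\bigr).$$
The assumption therefore means that $\ell(X/Y)\geq 2g$ or $\ell(X/Y)\leq 2g-4$. In the first case $\delta_L$ is surjective for a general $L$, by the proof of Theorem \ref{dom}. In the second case it is injective, by Theorem \ref{fin}.
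\hfill $\Box$

\vskip 5pt

Finally we turn to stability. The point is that a destabilizing subbundle which moves with $L$ produces Higgs fields with zero diagonal, and that these can be made to vanish on a fixed divisor.

\vskip 4pt

\noindent \emph{Proof of Theorem \ref{stab}.}
Suppose that for a general $L\in \Pic^d(X)$, the bundle $E=f_*L$ has a proper non-zero subbundle $F$ with $\mu(F)\geq \mu(Q)$, where $Q:=E/F$. There are only countably many possibilities for the rank and the degree of $F$. Hence some irreducible variety of such pairs $(L,F)$, contained in a relative Quot scheme, dominates $\Pic^d(X)$. If the general $f_*L$ is not semistable, we choose this variety so that $\mu(F)>\mu(Q)$.

Let $(L,F)$ be a general pair. By generic smoothness, $F$ extends to the first order deformation $\delta_L(\xi)$ of $E$ for every $\xi\in H^1(X,\OO_X)$. This means that the composition
$$H^1(X,\OO_X)\stackrel{\delta_L}\longrightarrow H^1\bigl(Y,\End(E)\bigr)\longrightarrow H^1\bigl(Y,\Hom(F,Q)\bigr)$$
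is zero. The Serre dual of the second map is induced by the inclusion $\Hom(Q,F)\subset \End(E)$. From (\ref{ann}) we deduce that
$$H^0\bigl(Y,\Hom(Q,F)\otimes K_Y\bigr)\subset H^0(Y,\E_{Z_0}\otimes K_Y).$$
Let $D$ be an effective divisor on $Y$, chosen independently of $L$, and put $M:=K_Y(-D)$. Since $\E_{Z_0}$ is a subbundle of $\End(E)$, we also have
\begin{equation}\label{incl}
H^0\bigl(Y,\Hom(Q,F)\otimes M\bigr)\subset H^0(Y,\E_{Z_0}\otimes M).
\end{equation}
By Riemann--Roch, the left-hand side is non-zero as soon as $\mu(F)-\mu(Q)+\deg(M)>g-1$.

If $\mu(F)>\mu(Q)$, we take $\deg(D)=g-1$, so that $\deg(M)=g-1$. Then (\ref{incl}) contradicts Theorem \ref{zerodiag} with $\lambda=2$, which proves the first assertion. If we only know that $\mu(F)\geq \mu(Q)$, we take $\deg(D)=g-2$, so that $\deg(M)=g$. Then (\ref{incl}) contradicts Theorem \ref{zerodiag} with $\lambda=4$, which proves the second assertion.
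\hfill $\Box$

\begin{rmk}
The estimate in the proof of Theorem \ref{zerodiag} shows that when $\ell(X'/Y)\geq 2g-2$ for all intermediate curves $X'\neq Y$, one has $\chi(\E_U\otimes K_Y)\leq 0$ for every subcurve $U\subset Z_0$. So the necessary condition in Theorem \ref{dom} already removes every Riemann--Roch obstruction to dominance coming from a subcurve. The gap between $2g-2$ and $2g$ is due entirely to the error term $u(u+1)$ in Theorem \ref{gv}. We do not know whether the necessary condition is always sufficient.
\end{rmk}

\end{document}
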